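# Optimal Collective Coordinates for the Equivalent Linear Equations of Many-Boson Systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

> The equivalent linear two-body equation (ELTBE) of Zubarev and Kim reduces the $N$-boson problem to a linear equation in a few collective coordinates, with errors of 4.5% and 8% that persist at large $N$. We optimize this reduction over all choices of $k$ coordinates that are sums of one-particle functions. For the McGuire-Yang problem, three explicit coordinates give a relative error of at most $(18/35+o(1))/N$. The smallest possible relative error is asymptotic to $12/(\pi^2kN)$ as $N\to\infty$ and then $k\to\infty$. For bosons in an anisotropic harmonic trap with a bounded mean-field interaction of positive type, we determine the optimal total energy for every $k$, up to an error that tends to zero. The lower bounds allow the coordinates to depend on $N$ in any way.

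PACS numbers: 03.75.Hh, 03.65.Db, 05.30.Jp

In this paper we determine how accurate the ELTBE method of Zubarev and Kim [1] can be made by the choice of its collective coordinates. The method extends an idea of Feshbach and Rubinow [2]. With hyperradii as coordinates, its error at large $N$ is 4.5% for the McGuire-Yang problem [3] and about 8% for a trapped condensate in the Thomas-Fermi limit [1,4]. Higher hyperspherical harmonics lead to coupled equations, whose convergence for contact forces was found numerically to be slow [5]. The nonlinear Hartree approximation to the McGuire-Yang energy has relative error $2/(N+1)$ [6], which is halved by removing the center-of-mass energy [7]. For trapped bosons the correction to the Hartree energy is given by Bogoliubov theory [8,9]. The functional form used in Ref. [1] has reappeared as the Deep Sets ansatz [10], now used for neural wave functions [11]. The known lower bounds on its number of coordinates [12] concern uniform approximation of worst-case functions. To our knowledge, the best energy attainable with a given number of coordinates has not been determined before.

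We treat the two kinds of system considered in Ref. [1], the McGuire-Yang problem and bosons in an anisotropic harmonic trap. For both we construct coordinates whose relative error is of order $1/N$ and prove matching lower bounds.

For $N$ bosons in $d$ dimensions, with $\hbar=2m=1$, we consider all finite-energy wave functions of the form

$$
\Psi=F(\zeta_1,\dots,\zeta_k),\qquad \zeta_\alpha=\sum_{i=1}^N f_\alpha(x_i). \tag{1}
$$

The $f_\alpha$ are real and locally Lipschitz, $F$ is continuously differentiable, and both may depend on $N$. The trap coordinates of Ref. [1] correspond to $k=3$. Its one-dimensional hyperradius is a function of $\sum x_i$ and $\sum x_i^2$, and so corresponds to $k=2$. Variation of $F$ gives the linear equation

$$
-\frac1W\sum_{\alpha,\beta}\frac{\partial}{\partial\zeta_\alpha}\Big(WA_{\alpha\beta}\frac{\partial F}{\partial\zeta_\beta}\Big)+\bar VF=EF. \tag{2}
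$$

Here $W$ is the volume density of $\zeta$, and $A_{\alpha\beta}$ and $\bar V$ are the averages at fixed $\zeta$ of $\sum_i\nabla f_\alpha(x_i)\cdot\nabla f_\beta(x_i)$ and of the potential energy. For $k\le3$ this is an ELTBE.

Let $E_N$ be the exact ground-state energy, and let $E_N^{(k)}$ be the infimum of $\langle H\rangle$ over all normalized functions (1). Thus $E_N^{(k)}$ is the best value that any equation (2) can give. Since $H$ is real, we may take $F$ real.

Our lower bounds use only one property of Eq. (1). For $m\le N$, let $L(x_1,\dots,x_m)\subset\mathbb R^{dm}$ be the span of the $k$ vectors $(\nabla f_\alpha(x_1),\dots,\nabla f_\alpha(x_m))$. By the chain rule, almost everywhere

$$
(\nabla_1\Psi,\dots,\nabla_m\Psi)\in L(x_1,\dots,x_m),\qquad \dim L\le k. \tag{3}
$$

The space $L$ does not depend on the other $N-m$ particles. For linear coordinates, a gradient restriction of this kind underlies the method of active subspaces [13].

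We begin with the McGuire-Yang problem [3],

$$
H=-\sum_i\partial_i^2+2c\sum_{i<j}\delta(x_i-x_j),\quad c<0,\qquad E_N=-\frac{c^2N(N^2-1)}{12}, \tag{4}
$$

and define

$$
\varepsilon_N(k)=\frac{E_N^{(k)}-E_N}{c^2N^2}. \tag{5}
$$

The relative error of the binding energy is $12N\varepsilon_N(k)/(N^2-1)$. We shall prove three statements. First, the $k$ coordinates

$$
\sum_i\ln\cosh\kappa x_i,\qquad \sum_i\tanh^j\kappa x_i\quad(1\le j\le k-1),\qquad \kappa=N|c|/2, \tag{6}
$$

give, for every $k\ge1$,

$$
\limsup_{N\to\infty}\varepsilon_N(k)\le\frac{k}{2(4k^2-1)}. \tag{7}
$$

Second, the optimum over all coordinates satisfies

$$
\lim_{k\to\infty}k\,\liminf_{N\to\infty}\varepsilon_N(k)=\lim_{k\to\infty}k\,\limsup_{N\to\infty}\varepsilon_N(k)=\frac1{\pi^2}. \tag{8}
$$

Third, the lower bound is uniform:

$$
\liminf\;k\,\varepsilon_N(k)\ge\frac1{\pi^2}\qquad\text{whenever }k\to\infty\text{ and }k/N\to0. \tag{9}
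$$

By scaling we set $c=-2/N$, so that $c^2N^2=4$. The exact ground state is $\Psi_0=\exp(-N^{-1}\sum_{i<j}|x_i-x_j|)$. Put $s_i=N^{-1}\sum_{j\ne i}\operatorname{sgn}(x_i-x_j)$. Since $\sum s_i^2=-E_N$, integration by parts gives

$$
R[\Psi]:=\langle\Psi,(H-E_N)\Psi\rangle=\int\sum_i(\partial_i\Psi+s_i\Psi)^2. \tag{10}
$$

We use the soliton density $\rho=\phi^2=\frac12\operatorname{sech}^2x$, the probability measure $\mu=\rho\,dx$, and the variable $t=(1+\tanh x)/2$. Then $dt=d\mu$ and $\rho=2t(1-t)$. In this part, norms and scalar products of functions of $t$ refer to $L^2(0,1)$.

*Upper bounds.* Our trial functions are Gaussians in density fluctuations, in the spirit of Ref. [14]. Take orthonormal functions $h_1(t),\dots,h_{k-1}(t)$ with $\rho^{1/2}h_a$ bounded. Define $u_a(x)$ by $u_a'=\rho^{1/2}h_a$ and $\int u_a\,d\mu=0$, and let $\xi_a=N^{-1/2}\sum_iu_a(x_i)$. The function $\Psi=F(\xi)\prod_i\phi(x_i)$ has the form (1), the last coordinate being $\sum\ln\cosh x_i$. By symmetry,

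$$
R[\Psi]=\int\Big[\sum_a\partial_aF(\xi)\,u_a'(x_1)+\sqrt N\,(s_1-\tanh x_1)F(\xi)\Big]^2d\mu^N. \tag{11}
$$

Let $B(t)$ be a Brownian bridge, and put $g=\rho^{-1/2}B$, so that $\mathbb E\|g\|^2=1/2$. At fixed $x_1$, the central limit theorem shows that $\xi_a$ and $\sqrt N(s_1-\tanh x_1)$ converge jointly in law to $q_a=-\langle h_a,g\rangle$ and $2B(t_1)$. The fourth moment of $\sqrt N(s_1-\tanh x_1)$ is uniformly bounded. Hence, for smooth compactly supported $F$,

$$
\frac{R[\Psi]}{\|\Psi\|^2}\to\frac{\mathbb E\,\big\|\rho^{1/2}\big(\sum_a\partial_aF(q)\,h_a+2F(q)\,g\big)\big\|^2}{\mathbb E\,F(q)^2}. \tag{12}
$$

The covariance operator $\Sigma$ of $g$ has inverse $-\rho^{1/2}\partial_t^2\rho^{1/2}$, with Dirichlet conditions. With $\tau=2t-1$, its eigenvalue equation is the associated Legendre equation. The normalized eigenfunctions $e_j\propto(1-\tau^2)^{1/2}P_j'(\tau)$, $j\ge1$, satisfy

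$$
\Sigma e_j=\frac{e_j}{2j(j+1)},\qquad \int_0^1\rho\,e_j^2\,dt=\frac{j(j+1)}{(2j-1)(2j+3)}. \tag{13}
$$

Let $T=\sum_a\theta_a|h_a\rangle\langle h_a|$ with $\Sigma^{-1}-4T>0$. In Eq. (12) take $F=\exp\sum\theta_aq_a^2=\exp\langle g,Tg\rangle$, multiplied by a smooth cutoff that is removed after $N\to\infty$. We obtain

$$
\limsup_{N\to\infty}\varepsilon_N(k)\le\mathbb E_T\|\rho^{1/2}(1-T)g\|^2, \tag{14}
$$

where under $\mathbb E_T$ the field $g$ is centered Gaussian with covariance $(\Sigma^{-1}-4T)^{-1}$.

Let $Q_0$ project onto $e_1,\dots,e_n$, let $Q$ be another orthogonal projection of finite rank, and choose

$$
T=Q_0-\eta|e_1\rangle\langle e_1|+Q_0^\perp QQ_0^\perp,\qquad \eta>0. \tag{15}
$$

The components of $g$ along $e_1,\dots,e_n$ and the remainder $Q_0^\perp g$ are independent under $\mathbb E_T$. The first component has variance $1/(4\eta)$ and contributes $\eta/10$ to Eq. (14). We let $\eta\to0$. The components along $e_2,\dots,e_n$ contribute nothing.

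For $Q=0$ and $n=k-1$, the functions $u_j$ are multiples of $P_j(\tanh x)$, so the coordinates are equivalent to those of Eq. (6). Eqs. (13) and (14) give

$$
\limsup_{N\to\infty}\varepsilon_N(k)\le\sum_{j\ge k}\frac1{2(2j-1)(2j+3)}=\frac18\Big(\frac1{2k-1}+\frac1{2k+1}\Big). \tag{16}
$$

For $k=1$ the same formula follows from $T=0$. This proves Eq. (7).

To reach the constant $1/\pi^2$, fix $n\ge1$ and take a large integer $J$. Put $\delta=J^{-3}$ and cut $[\delta,1-\delta]$ into $J^4$ equal cells of length $b\le J^{-4}$. On the cell $[a,a+b]$, let $Y$ be the span of $1$, $t$ and $\sin[\pi j(t-a)/b]$, $1\le j\le J$. Let $Q$ project onto the direct sum of the spaces $\rho^{-1/2}Y$. Its rank is $J^4(J+2)$.

On each cell $\rho$ varies by at most a factor $e^{1/J}$. The cell therefore contributes at most $e^{1/J}\operatorname{dist}^2(B,Y)$ to $\|\rho^{1/2}(1-Q)g\|^2$. After subtraction of its linear interpolant, $B$ is a Brownian bridge on the cell. Its sine expansion gives $\mathbb E\operatorname{dist}^2(B,Y)\le b^2/(\pi^2J)$. The two end intervals contribute at most $2\int_0^\delta t\,dt=J^{-6}$. Thus

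$$
\mathbb E\|\rho^{1/2}(1-Q)g\|^2\le\frac{1+o(1)}{\pi^2J^5}. \tag{17}
$$

Each $\rho^{1/2}e_j$ is a polynomial vanishing at $t=0$ and $t=1$. Linear interpolation on the cells gives $\|(1-Q)e_j\|^2=O(\delta^2+b^4/\delta)=O(J^{-6})$. Hence $Q_0^\perp(1-Q)Q_0^\perp$ differs from $1-Q$ by $O(J^{-3})$ in operator norm. Since $\mathbb E\|g\|^2=1/2$ and $J^{-3}=o(J^{-5/2})$, Eq. (17) remains true with this replacement.

On the range of $Q_0^\perp$ we have $T\le1$. By Eq. (13), the covariance there under $\mathbb E_T$ is at most $[1-2/((n+1)(n+2))]^{-1}\Sigma$. We choose the largest $J$ with $1+n+J^4(J+2)\le k$, let $k\to\infty$, and then let $n\to\infty$. This gives the upper bound in Eq. (8).

*Lower bound.* It remains to prove Eq. (9), which implies the lower bound in Eq. (8). Let $m=\lfloor\sqrt{kN}\rfloor$, so that $k\ll m\ll N$. Let $s=(s_1,\dots,s_m)$, and let $\Pi^\perp$ project onto the orthogonal complement of $L(x_1,\dots,x_m)$. Eqs. (3) and (10) and symmetry give

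$$
R[\Psi]\ge\frac Nm\int\Psi^2\,|\Pi^\perp s|^2. \tag{18}
$$

For fixed $\eta>0$, consider the set of configurations

$$
\mathcal B=\Big\{\frac Nm|\Pi^\perp s|^2<\frac{4(1-\eta)}{\pi^2k}\Big\}. \tag{19}
$$

We show in three steps that $\mathcal B$ has small probability, uniformly in the $f_\alpha$. We do this first for independent particles, then for the exact ground state, and finally for every state of low energy.

(i) Under $\mu^N$ the $t_i$ are independent and uniform. Given $t_1,\dots,t_m$, we have

$$
s=\bar s+\frac2N\sum_{l>m}v(t_l),\qquad v_i(t)=\mathbf 1_{t<t_i}-t_i,
$$

where $\bar s$ is fixed and $|v|^2\le m$. The covariance matrix of $v$ is

$$
C_{ii'}=\min(t_i,t_{i'})-t_it_{i'}=\sum_{j\ge1}\frac{2\sin\pi jt_i\,\sin\pi jt_{i'}}{\pi^2j^2}.
$$

Fix a large integer $M$ and a small $\gamma>0$. For $j\le Mk$, put $S_{ij}=\sqrt{2/m}\,\sin\pi jt_i$ and $\Lambda=\operatorname{diag}(\pi j)^{-2}$. Then $C\ge mS\Lambda S^{\mathsf T}$, and

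$$
\mathbb E\|S^{\mathsf T}S-1\|_{\rm HS}^2\le2M^2k^2/m.
$$

By Markov's inequality, outside an event of probability $O(k/m)$, at most $r=\lceil\gamma k\rceil$ eigenvalues of $S^{\mathsf T}S$ lie below $1-\gamma$. By the min-max principle, the $j$th largest eigenvalue of $C$ is then at least $m(1-\gamma)/[\pi(j+r)]^2$ for $j+r\le Mk$.

Compress $C$ to the orthogonal complement of $L+\mathbb R\bar s$. This shifts the index by at most $k+1$. Diagonalizing the compression and shrinking its coordinates, we obtain a matrix $A$ of norm at most one that annihilates $L$ and $\bar s$ and satisfies

$$
ACA^{\mathsf T}=\operatorname{diag}\Big(\frac{m(1-\gamma)}{\pi^2j^2}\Big)_{k+r+1<j\le Mk}. \tag{20}
$$

The trace of this matrix is

$$
\theta=\frac{m(1-\gamma)}{\pi^2k}\Big(\frac1{1+\gamma}-\frac1M+o(1)\Big).
$$

Now $|\Pi^\perp s|^2\ge|As|^2=4Z/N^2$, where $Z=|\sum_{l>m}Av(t_l)|^2$. The matrix $A$ depends only on $t_1,\dots,t_m$. The conditional mean of $Z$ is therefore $(N-m)\theta$, and its conditional variance is at most

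$$
2(N-m)^2\,\theta\,\frac m{\pi^2k^2}+(N-m)\,m\,\theta .
$$

The ratio of the variance to the squared mean is $O(1/k+k/N)$. For small $\gamma$ and large $M$, Chebyshev's inequality gives $\mu^N(\mathcal B)\to0$. None of the estimates depends on the $f_\alpha$.

(ii) Let $X=N^{-1}\sum x_i$, and let $\nu$ be the probability measure

$$
d\nu\propto\Psi_0^2\,\operatorname{sech}^{2N}\!X\;dx_1\cdots dx_N. \tag{21}
$$

Denote the ordered positions by $x_{(j)}$ and their gaps by $z_l=x_{(l+1)}-x_{(l)}$. Since $\sum_{i<j}|x_i-x_j|=\sum_l l(N-l)z_l$, the gaps under $\nu$ are independent exponential variables with rates $\lambda_l=2l(N-l)/N$, as in Ref. [15]. They are independent of $X$, and $(1+\tanh X)/2$ has the Beta$(N,N)$ law. From

$$
x_{(j)}=X+\sum_{l<j}\frac lNz_l-\sum_{l\ge j}\frac{N-l}Nz_l
$$

we find

$$
\mathbb E_\nu e^{2ipx_{(j)}}=\frac{|\Gamma(N+ip)|^2}{\Gamma(N)^2}\prod_{l=N-j+1}^{N-1}\frac l{l-ip}\prod_{l=j}^{N-1}\frac l{l+ip}
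=\frac{\Gamma(j+ip)\,\Gamma(N+1-j-ip)}{\Gamma(j)\,\Gamma(N+1-j)}. \tag{22}
$$

Under $\mu^N$ we get the same expression, because $e^{2x}=t/(1-t)$ and $t_{(j)}$ has the Beta$(j,N+1-j)$ law. Each ordered position thus has the same law under $\nu$ as under $\mu^N$. (The product formula for the one-body density is known from Ref. [6].)

Apart from the term $-2N\ln\cosh X$, the function $\ln(d\nu/d\mu^N)$ is a sum of functions of single ordered positions. These have equal means under the two measures. The relative entropies therefore satisfy

$$
\operatorname{Ent}(\nu|\mu^N)+\operatorname{Ent}(\mu^N|\nu)=2N(\mathbb E_{\mu^N}-\mathbb E_\nu)\ln\cosh X\le N\,\mathbb E_{\mu^N}X^2=\frac{\pi^2}{12}. \tag{23}
$$

The entropy inequality [16] now gives

$$
\nu(\mathcal B)\le\frac{\pi^2/12+\ln2}{\ln[1/\mu^N(\mathcal B)]}\to0.
$$

The convergence is uniform over all translates $\nu_y$ of $\nu$, because a translation only changes the $f_\alpha$.

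(iii) Let $\Psi$ be any normalized symmetric state, and let $\sigma$ be the law of the gaps under $\nu$. Write $\Psi=\text{const}\cdot\Psi_0\,G(X,z)$ with $\int G^2dX\,d\sigma=1$. With $p_i=\partial G/\partial x_{(i)}$ and $\bar p=N^{-1}\sum p_i$, we have

$$
R[\Psi]=\int\sum_ip_i^2\,dX\,d\sigma,\qquad \partial_XG=N\bar p,\qquad \partial_{z_l}G=\sum_{i>l}(p_i-\bar p)=-\sum_{i\le l}(p_i-\bar p).
$$

Put $\chi(X)=\int G\,d\sigma$. Then $\|\chi\|\le1$ and $\|\chi'\|^2\le NR[\Psi]$.

An exponential law of rate $\lambda$ has Poincaré constant $4/\lambda^2$ [17], and the Poincaré inequality tensorizes. Here $4/\lambda_l^2\le2/l^2+2/(N-l)^2$. We apply Hardy's inequality $\sum_ll^{-2}(\sum_{i\le l}a_i)^2\le4\sum a_i^2$ from both ends and obtain

$$
\|G-\chi\|^2\le\sum_l\frac4{\lambda_l^2}\|\partial_{z_l}G\|^2\le16R[\Psi]. \tag{24}
$$

It follows that $\|G^2-\chi^2\|_1\le8R[\Psi]^{1/2}$.

Under $\nu$, the variance of $X$ is $\frac12\sum_{l\ge N}l^{-2}\le1/N$. Convolution with the law of $X$ therefore changes $\chi^2$ in $L^1$ by at most $2\|\chi'\|/\sqrt N\le2R[\Psi]^{1/2}$. The convolved measure is $\int\chi(y)^2\nu_y\,dy$. Hence

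$$
\int_{\mathcal B}\Psi^2\le10\,R[\Psi]^{1/2}+\sup_y\nu_y(\mathcal B). \tag{25}
$$

If $\Psi$ has the form (1) and $R[\Psi]\le4/(\pi^2k)$, the right side tends to zero. Eq. (18) then gives $R[\Psi]\ge4(1-\eta)(1-o(1))/(\pi^2k)$. Since $\eta$ is arbitrary, Eq. (9) follows.

We can now compare with earlier results. For $k=1,2,3$, Eq. (7) bounds the relative error asymptotically by $2/N$, $4/(5N)$ and $18/(35N)$. The first value is that of the Hartree approximation. The other two improve on the center-of-mass corrected Hartree value $1/N$, and all three replace the limiting 4.5% of Ref. [1] by zero. For large $k$, the elementary coordinates (6) are within a factor $\pi^2/8$ of optimal. Since $\varepsilon_N(k)$ is nonincreasing in $k$, Eqs. (8) and (9) also show that no fixed $k$ gives relative error $o(1/N)$. A relative error $O(1/N^2)$ requires a number of coordinates at least proportional to $N$.

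We turn to $N$ bosons in an anisotropic harmonic trap, in any dimension $d$:

$$
H=\sum_i\big(-\Delta_i+U(x_i)\big)+\frac1{N-1}\sum_{i<j}w(x_i-x_j),\qquad U(x)=\sum_{a=1}^d\omega_a^2(x^a)^2. \tag{26}
$$

All $\omega_a$ are positive. We assume that $w(x)=\int e^{ipx}\hat w(dp)$, where $\hat w$ is a finite, even, nonnegative measure.

From now on $\phi$ is the positive normalized minimizer of the Hartree functional

$$
\int\big(|\nabla\phi|^2+U\phi^2\big)+\frac12\iint w(x-y)\phi(x)^2\phi(y)^2 ,
$$

whose minimum we call $e_H$. The function $\phi$ is the ground state of $-\Delta+U+w*\phi^2$, an operator with compact resolvent [8]. Let $\mu=\phi^2dx$, and let $\mathcal H$ be the space of real functions of mean zero in $L^2(\mu)$. On $\mathcal H$ define the quadratic forms

$$
D[u]=\int|\nabla u|^2d\mu,\qquad K[u]=\iint w(x-y)u(x)u(y)\,d\mu(x)\,d\mu(y). \tag{27}
$$

The operator $D$ is the Hartree operator above its ground state, so it is strictly positive and has compact resolvent. Its form domain $\mathcal H^1$ contains the nonzero function $\ell=\ln\phi-\int\ln\phi\,d\mu$, because $D[\ell]=\int|\nabla\phi|^2<\infty$.

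For a finite-dimensional subspace $V\subset\mathcal H^1$, let $D_V$ and $K_V$ be the matrices of these forms in an orthonormal basis of $V$. Put

$$
\mathcal E(V)=\frac12\operatorname{tr}\Big[\big(D_V^{1/2}(D_V+2K_V)D_V^{1/2}\big)^{1/2}-D_V-K_V\Big]. \tag{28}
$$

We shall prove that, for every $k\ge1$,

$$
\lim_{N\to\infty}\big(E_N^{(k)}-Ne_H\big)=\mathcal E_k:=\min\{\mathcal E(V):\ \ell\in V\subset\mathcal H^1,\ \dim V\le k\}. \tag{29}
$$

Thus one coordinate must be spent on the logarithm of the condensate wave function, and the remaining $k-1$ are free. In particular, the optimal equation in a single variable uses $\zeta=\sum_i\ln\phi(x_i)$ and has

$$
\mathcal E_1=-\frac{\big(\sqrt{D[\ell]+2K[\ell]}-\sqrt{D[\ell]}\big)^2}{4\int\ell^2d\mu}. \tag{30}
$$

Write $\Psi=G\prod_i\phi(x_i)$, and let

$$
\tilde w(x,y)=w(x-y)-(w*\phi^2)(x)-(w*\phi^2)(y)+\int(w*\phi^2)\,d\mu .
$$

This kernel has mean zero in each variable. The Hartree equation gives the identity

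$$
\langle\Psi,(H-Ne_H)\Psi\rangle=\int\Big[\sum_i|\nabla_iG|^2+\frac{G^2}{N-1}\sum_{i<j}\tilde w(x_i,x_j)\Big]d\mu^N. \tag{31}
$$

For $u\in\mathcal H$ we write $\xi(u)=N^{-1/2}\sum_iu(x_i)$.

*Upper bound.* Let $V\ni\ell$ have an orthonormal basis of locally Lipschitz functions $u_\alpha$. Take $G=F(\xi)$, with $\xi_\alpha=\xi(u_\alpha)$ and $F$ smooth and compactly supported. Since $\ell\in V$, the function $\Psi$ has the form (1).

The vector $\xi$ converges in law to a standard Gaussian vector $q$. Also $N^{-1}\sum_i\nabla u_\alpha(x_i)\cdot\nabla u_\beta(x_i)\to(D_V)_{\alpha\beta}$ in $L^1(\mu^N)$. These two facts give the limit of the first term in Eq. (31).

The second term equals $\frac N2\int\tilde w(x_1,x_2)F^2d\mu^N$. Because $\tilde w$ has mean zero in each variable, we may replace $F^2$ by its mixed second difference in the increments $u(x_1)/\sqrt N$ and $u(x_2)/\sqrt N$. This difference is bounded by $\text{const}\cdot|u(x_1)||u(x_2)|/N$. By dominated convergence the second term tends to $\frac12\sum(K_V)_{\alpha\beta}\,\mathbb E\,\partial_\alpha\partial_\beta(F^2)$. After Gaussian integration by parts, the limit of Eq. (31) is

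$$
\sum_{\alpha,\beta}\mathbb E\Big[(D_V)_{\alpha\beta}\,\partial_\alpha F\,\partial_\beta F+\frac12(K_V)_{\alpha\beta}(q_\alpha q_\beta-\delta_{\alpha\beta})F^2\Big]. \tag{32}
$$

This is the energy of finitely many coupled oscillators. Its infimum under $\mathbb EF^2=1$ is $\mathcal E(V)$. Locally Lipschitz functions are dense in $\mathcal H^1$, and $\mathcal E(V)$ is continuous in a basis of $V$. Hence $\limsup(E_N^{(k)}-Ne_H)\le\mathcal E(V)$ for every $V$ in Eq. (29).

*Lower bound.* Take normalized states (1) along a subsequence on which Eq. (31) tends to $\liminf(E_N^{(k)}-Ne_H)$. We first extract a limiting state, and then show that Eq. (3) confines its fluctuations to $k$ modes.

(i) Expanding $w$ in sines and cosines gives $\tilde w(x,y)=\int v_\lambda(x)v_\lambda(y)\,d\lambda$. Here $v_\lambda\in\mathcal H$, $|v_\lambda|\le2$, and $d\lambda$ is a finite positive measure. Therefore

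$$
\frac1{N-1}\sum_{i<j}\tilde w(x_i,x_j)=\frac N{2(N-1)}\int\Big[\xi(v_\lambda)^2-\frac1N\sum_iv_\lambda(x_i)^2\Big]d\lambda. \tag{33}
$$

This is bounded below uniformly in $N$, so the first term of Eq. (31) is bounded.

We use the excitation representation of Ref. [9],

$$
G=\sum_{n=0}^N\binom Nn^{-1/2}\sum_{|I|=n}\Phi_N^{(n)}(x_I), \tag{34}
$$

where $I$ runs over subsets of $\{1,\dots,N\}$, and $\Phi_N^{(n)}$ is symmetric and has mean zero in each variable. The sequence $\Phi_N=(\Phi_N^{(n)})_n$ is a unit vector in the bosonic Fock space over $\mathcal H$. The first term of Eq. (31) equals $\langle\Phi_N,d\Gamma(D)\Phi_N\rangle$, where $d\Gamma$ denotes second quantization. Since $d\Gamma(D)$ has compact resolvent, a subsequence of $\Phi_N$ converges in norm to a unit vector $\Phi$.

Let $\mathcal N$ be the number operator. For bounded $v\in\mathcal H$, multiplication by $\xi(v)$ acts as

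$$
a^*(v)\sqrt{1-\mathcal N/N}+\sqrt{1-\mathcal N/N}\,a(v)+N^{-1/2}d\Gamma(\hat v),
$$

where $\hat v$ is multiplication by $v$ compressed to $\mathcal H$. On vectors with finitely many quanta this converges to $q(v)=a^*(v)+a(v)$. Since $\langle\mathcal N\rangle$ is bounded, the same formula applied to $v_\lambda^2-\|v_\lambda\|^2$ shows that the mean of $N^{-1}\sum_iv_\lambda(x_i)^2$ tends to $\|v_\lambda\|^2$. Weak lower semicontinuity and Fatou's lemma now give

$$
\liminf\big(E_N^{(k)}-Ne_H\big)\ge\mathbb H[\Phi]:=\langle\Phi,d\Gamma(D)\Phi\rangle+\frac12\int\big(\|q(v_\lambda)\Phi\|^2-\|v_\lambda\|^2\big)d\lambda. \tag{35}
$$

(ii) For a Fock vector $\Theta$ with finitely many quanta, define $y_\Theta\in\mathcal H^1$ by

$$
y_\Theta(x)=\sum_n\sqrt{n+1}\,\big\langle\Theta^{(n)},\Phi^{(n+1)}(x,\cdot)\big\rangle .
$$

Then $\int u\,y_\Theta\,d\mu=\langle\Theta,a(u)\Phi\rangle$ for all $u\in\mathcal H$. Let $V$ be the span of $\ell$ and all $y_\Theta$ with $\Theta\perp\Phi$. We claim that $\dim V\le k$.

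Choose such vectors $\Theta_1,\dots,\Theta_k\perp\Phi$, and one more, $\Theta_0$, with $\langle\Theta_0,\Phi\rangle=1$. Put $m=k+1$. Represent each $\Theta_\alpha$ as a function of $x_{m+1},\dots,x_N$ by Eq. (34), with $N-m$ in place of $N$. Multiply $G$ by this function and integrate over those variables against $\mu^{N-m}$. Call the result $A_\alpha(x_1,\dots,x_m)$.

A term of Eq. (34) containing $j$ of the first $m$ variables and $n$ of the others acquires the coefficient $\binom N{n+j}^{-1/2}\binom{N-m}n^{1/2}$. This is $O(N^{-j/2})$, and for $j=1$ it is asymptotic to $\sqrt{(n+1)/N}$. The bound on $\langle d\Gamma(D)\rangle$ therefore gives, in $L^2(\mu^m)$,

$$
A_\alpha\to\delta_{\alpha0},\qquad \sqrt N\,\nabla_iA_\alpha=\nabla y_{\alpha,N}(x_i)+O(N^{-1/2}), \tag{36}
$$

where $y_{\alpha,N}\to y_{\Theta_\alpha}$ weakly in $\mathcal H^1$.

The space $L$ in Eq. (3) does not depend on the variables that were integrated out. It thus contains all the vectors

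$$
J_\alpha=\big(\nabla_iA_\alpha+A_\alpha\nabla\ell(x_i)\big)_{i\le m},\qquad \alpha=0,\dots,k .
$$

By Eq. (36), up to errors that tend to zero in probability,

$$
J_0=\big(\nabla\ell(x_i)\big)_i,\qquad \sqrt N\Big(J_\alpha-\frac{A_\alpha}{A_0}J_0\Big)=\big(\nabla y_{\alpha,N}(x_i)\big)_i\quad(1\le\alpha\le k). \tag{37}
$$

The $k+1$ vectors on the left sides are linearly dependent. Choose one Cartesian derivative $\partial^{(i)}$ for each particle $i$, and form the $m\times m$ determinant whose $i$th row is

$$
\big(\partial^{(i)}\ell(x_i),\ \partial^{(i)}y_{1,N}(x_i),\ \dots,\ \partial^{(i)}y_{k,N}(x_i)\big).
$$

Its entries are bounded in probability, so by Eq. (37) it tends to zero in probability.

Each term of this determinant is a product of functions of different particles. The determinant is therefore bounded in $L^2(\mu^m)$ and converges weakly to the one formed with the $y_{\Theta_\alpha}$. The latter must vanish almost everywhere. Square it, integrate, and sum over the choices of derivatives. By the Cauchy-Binet formula, the result is $m!$ times the Gram determinant of $\ell,y_{\Theta_1},\dots,y_{\Theta_k}$ in the scalar product $D$. These functions are thus linearly dependent. Since $\ell\ne0$, the claim follows.

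(iii) Define $b\in\mathcal H^1$ by $\langle u,b\rangle=\langle\Phi,a(u)\Phi\rangle$. For $u\perp V$, the vector $a(u)\Phi$ is orthogonal to all the $\Theta\perp\Phi$ considered above, and these are dense in $\Phi^\perp$. Hence $a(u)\Phi=\langle u,b\rangle\Phi$.

Remove the displacement $b$ by a Weyl transformation. The resulting vector $\Phi'$ is annihilated by $a(u)$ for all $u\perp V$, so it lies in the Fock space over $V$. On that space $\mathbb H$ coincides with the form (32). All $a(u)$ have mean zero in $\Phi'$, and so

$$
\mathbb H[\Phi]=\mathbb H[\Phi']+D[b]+2K[b]\ge\mathcal E(V). \tag{38}
$$

Together with the upper bound, this proves Eq. (29) and shows that its minimum is attained.

Vectors built from finitely many modes form a core for $\mathbb H$, so $\mathcal E_k$ decreases to $\mathcal E_\infty=\inf\mathbb H$. Step (i) does not use Eq. (1), and thus also recovers the known result $E_N-Ne_H\to\mathcal E_\infty$ [8,9]. The optimal error is therefore

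$$
\lim_{N\to\infty}\big(E_N^{(k)}-E_N\big)=\mathcal E_k-\mathcal E_\infty. \tag{39}
$$

The total error stays bounded while $E_N$ grows in proportion to $N$, and its limit tends to zero as $k\to\infty$.

If $K$ has infinite rank, as it does for a Gaussian $w$, the right side of Eq. (39) is positive for every $k$. Otherwise the minimizer $\Phi$ of Eq. (32) for an optimal $V$ would also minimize $\mathbb H$. Testing its eigenvalue equation against $a^*(u)^2\Phi$, with $u\in\mathcal H^1$ and $u\perp V$, gives $K[u]=0$. Then $K$ would have rank at most $k$.

We add two remarks on the scope of these results. First, the trap calculation of Ref. [1] uses the three-dimensional pseudopotential $w=8\pi a(N-1)\delta$, for which $e_H$ is the Gross-Pitaevskii energy per particle. At fixed $(N-1)a>0$, our derivation of Eq. (32) applies to this $w$ unchanged, since $\phi$ is bounded. The single coordinate $\sum\ln\phi(x_i)$ then gives an energy of at most $Ne_H+\mathcal E_1+o(1)$, so the excess over the Gross-Pitaevskii energy that produces the 8% error disappears. As in Ref. [1], this is a statement about a formal energy functional. The two-sided result (29) is proved only for bounded $w$, and does not cover the short-range correlations of a real dilute gas [18].

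Second, the lower bounds concern the coordinates (1). Sums over pairs lie outside this class. For example, the Feshbach-Rubinow variable $\sum_{i<j}|x_i-x_j|$ reproduces $\Psi_0$ exactly.

In summary, we have optimized the equivalent linear equations over all collective coordinates that are sums of one-particle functions. For the McGuire-Yang problem, the best relative error with $k$ coordinates is asymptotic to $12/(\pi^2kN)$ for large $N$ and then large $k$. For trapped bosons with the interaction (26), the best energy is the Hartree energy plus the lowest Bogoliubov energy of $k$ modes, one of which must be $\ln\phi$.
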